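# SECANT GENERATION AND COUNTEREXAMPLES IN THE MORDELL–WEIL PROBLEM FOR CUBIC SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a smooth cubic surface over a finitely generated field $k$. The Mordell–Weil problem asks whether secants and tangents produce all of $V(k)$ from finitely many points. For surfaces with a birational morphism to $\mathbf P^2$, Kanevsky and Manin proved such a statement for a modified composition law. We treat the ordinary law. Secants through distinct points suffice if $V$ contains two skew $k$-lines. They also suffice for the surfaces of Kanevsky and Manin over number fields, as soon as there are two $k$-lines. In general, however, the problem has a negative answer, already over $\mathbf Q(t)$, both for rational and for minimal surfaces. If $k$ has Kronecker dimension at least four, a surface with a birational morphism to $\mathbf P^2$ has finitely generated $V(k)$ exactly when it contains two skew $k$-lines.

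## §1. Introduction

**1.1. Secants and tangents.** Throughout, $V\subset\mathbf P^3$ is a smooth cubic surface over a field $k$. As in [KM], a triple of $k$-points is *collinear* when it is cut out on $V$, with multiplicities, by a $k$-line, or when it lies on a $k$-line contained in $V$. If $x\ne y$ and the line $xy$ is not contained in $V$, the third point is unique and is denoted $x\circ y$.

Call $S\subset V(k)$ *secant-closed* if it is stable under this partial operation. Call it *closed* if, together with two members of any collinear triple, it contains the third. Following [M3], we say that $V(k)$ is *strongly* (resp. *weakly*) *finitely generated* if some finite subset lies in no proper secant-closed (resp. closed) subset. The strong property implies the weak one, in which a single step may add a whole tangent section.

Manin asked whether $V(k)$ is finitely generated whenever $k$ is finitely generated over its prime field ([M1], [M2]). Over $\mathbf Q$ the question goes back to Segre. Two results are known for infinite fields. The first is [KM], Theorem 5.2, and the second is due to Siksek [Si].

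**1.2. Theorem.** *Let $k$ be finitely generated, and let $p:V\to\mathbf P^2$ be a birational morphism over $k$. Then the $k$-points outside the contracted lines are generated from a finite set by the modified operations $x\circ_{(C,p)}y$, $x\neq y$. Here $C$ is a plane section through $x,y$, and the composition is taken on the plane cubic $p(C)$.*

**1.3. Theorem.** *If $k$ has at least $13$ elements and $V$ contains two skew $k$-lines, then $V(k)$ is weakly generated by one point.*

The last part of [KM] is an attempt to replace the modified operations by $\circ$. Finite fields are studied in [C], and numerical evidence over $\mathbf Q$ is collected in [Vi]. For infinite $V(k)$, we know of no earlier case of strong finite generation. Over infinite finitely generated fields, we know of no earlier case with $V(k)\neq\emptyset$ where the weak problem was decided beyond Theorem 1.3.

**1.4. Main results.** The *Kronecker dimension* $d(k)$ of a finitely generated field is its transcendence degree over the prime field, increased by one in characteristic zero. Global fields have $d=1$, and $d(\mathbf Q(t))=2$. We write $G$ for the Galois group of the 27 lines. A *sextuple* is a set of six pairwise skew lines. *Universal equivalence* $U$ is the finest equivalence relation on $V(k)$ for which collinearity induces a well defined operation on classes.

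**1.5. Theorem.** *The set $V(k)$ is strongly finitely generated in each of the following cases.*

*(a) The field $k$ is finitely generated, and $V$ contains two skew $k$-lines.*

*(b) The field $k$ is a number field, $V$ has a birational $k$-morphism to $\mathbf P^2$, and $V$ contains at least two $k$-lines.*

**1.6. Theorem.** *Let $k$ be finitely generated and $V(k)\ne\emptyset$. Suppose that a subgroup $G'\subset G$ preserves a sextuple, and that one of the following holds.*

*(a) $G'$ is generated by an element acting on the sextuple as a product of two disjoint $3$-cycles, and $d(k)\ge2$.*

*(b) All orbits of $G'$ on the sextuple have even length, and either $d(k)\ge4$, or $d(k)\ge 3$ and $G'$ is cyclic.*

*Then $V(k)$ is not weakly finitely generated, and $V(k)/U$ is infinite.*

Case (a) includes every surface with a $k$-point and $G=W(E_6)$, for $d(k)\geq 2$. The last assertion answers negatively the finiteness question for $V(k)/U$ in [KM], 1.4. For the surfaces of Theorem 1.2 the two theorems combine as follows.

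**1.7. Corollary.** *Let $k$ be finitely generated, and let $p:V\to\mathbf P^2$ be a birational morphism over $k$. If $d(k)\ge4$, the following are equivalent:*

*(i) $V(k)$ is strongly finitely generated;*

*(ii) $V(k)$ is weakly finitely generated;*

*(iii) $V$ contains two skew $k$-lines;*

*(iv) one of the six contracted lines is defined over $k$.*

*More precisely, according to the orbits of $G$ on the contracted lines:*

| Orbit lengths | $k$-lines | Strongly finitely generated | Not weakly finitely generated |
|---|---|---|---|
| one of them is $1$ | include a skew pair | always | never |
| $2,2,2$ | three, coplanar | over number fields | $d\ge3$ (see below) |
| $4,2$ | one | | $d\ge3$ |
| $3,3$ or $6$ | none | | $d\ge2$ |

*In the second row we require $d\ge4$ if $G$ consists of even permutations.*

**1.8. Examples.** (a) Let $V$ be the Fermat surface $\sum x_i^3=0$, and let $\omega$ be a primitive cube root of unity. Take the line $x_0+\omega x_1=x_2+\omega x_3=0$, its conjugate, and their images under cyclic permutations of $x_1,x_2,x_3$. They form a sextuple, whose contraction is $\mathbf P^2_{\mathbf Q}$. Hence secants generate $V(\mathbf Q)$ from a finite set, while secants and tangents together do not generate $V(\mathbf Q(s,t))$ from any finite set.

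(b) The minimal surface $x_0^3+2x_1^3+3x_2^3+4x_3^3=0$ contains $(1:-1:-1:1)$. Some Galois element acts on its lines as the automorphism $\mathrm{diag}(1,\omega,1,\omega^2)$ does. This automorphism has three fixed points, hence trace $1$ on the Picard group. Elements of order three in $W(E_6)$ are determined up to conjugacy by this trace, and a product of two $3$-cycles also has trace $1$. So the points of this surface over $\mathbf Q(t)$ are not weakly finitely generated.

**1.9. Plan and sources.** In §2 we generate all points of a $k$-line by recovering the field operations from reducible plane sections. The idea of reading off the field from singular plane sections is Manin's [M3]. The passage from two skew lines to the surface is the one used in [Si]. In §3 we reduce Theorem 1.5(b) to a theorem of Vaserstein on $SL_2$.

In §4 we find two invariants of points over function fields which add up to zero on collinear triples. In §5 we transfer them to $k$ by valuations. Reduction at many places was used in [Si] to bound the number of generators from below, and Kollár [Ko2] found quartic hypersurfaces over $\mathbf Q(t)$ with infinitely many $R$-equivalence classes. Our invariants distinguish $R$-equivalent points; for $2$-adic surfaces on which $U$ is finer than $R$, see [KSH]. To produce $k$-points with a non-zero invariant, we degenerate a construction of Alexeev and Schreieder [AS].

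The problem over number fields is not settled here. In particular it remains open for surfaces with at most one rational line, which include the minimal ones.

**1.10. Notation.** The class of a plane section is $H$. Given a sextuple $e_1,\dots,e_6$, let $\lambda$ be the pull-back of the class of a line under its contraction, so that $H=3\lambda-\sum e_i$. The other lines are $\ell_{ij}=\lambda-e_i-e_j$ and $f_i=2\lambda-\sum_{j\ne i}e_j$.

## §2. Two skew lines: a finiteness theorem

In this section and the next, $S$ is the smallest secant-closed set containing a finite set $B$. We enlarge $B$ finitely many times.

**2.1. Proposition.** *Let $k$ be finitely generated and let $\ell\subset V$ be a $k$-line. Then $\ell(k)\subset S$ for a suitable $B$.*

This implies Theorem 1.5(a). Let $\ell,\ell'$ be skew $k$-lines. A $k$-point outside them lies on a unique line meeting both, and that line is defined over $k$. So the point either equals $a\circ a'$ with $a\in\ell(k)$, $a'\in\ell'(k)$, or lies on a $k$-line of $V$. It remains to apply the Proposition to each $k$-line.

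To prove the Proposition we may assume that $k$ is infinite. The planes through $\ell$ cut out residual conics $C$, all but five of them smooth. The divisors $Z=C\cap\ell$ are the fibres of the degree two map $\gamma:z\mapsto T_zV$ from $\ell$ to this pencil. We use only the smooth conics in planes $T_zV$ with $z\in\ell(k)$.

Regard $\ell$ as the line at infinity of such a plane. In suitable coordinates, $C$ is the hyperbola $\{(c,c^{-1})\}$ if $Z$ is reduced, and the parabola $\{(c,c^2)\}$ otherwise. Label the points of $\ell$ by $a=-(\text{slope})$. Then $a,c,c'$ are collinear exactly when $acc'=1$, resp. $a+c+c'=0$. Thus the $k$-points of $\ell\setminus Z$ and those of $C\setminus Z$ are both identified with a group $T_C$, equal to $k^*$ or $k$. This group acts on $\ell$ by projective transformations fixing $Z$.

**2.2. Lemma.** *If $S$ contains the neutral points of $\ell\setminus Z$ and of $C\setminus Z$, then $S\cap(\ell\setminus Z)$ is a subgroup of $T_C$.*

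**Proof.** Write $T_C$ additively, and let $A,A'\subset T_C$ correspond to $S\cap(\ell\setminus Z)$ and $S\cap(C\setminus Z)$. Secants joining $\ell$ to $C$ give
$$-a-c\in A'\qquad(a\in A,\ c\in A').\tag{2.1}$$
Hence $-A\subset A'$ and $A'=-A'$. For $c\in A'\setminus\{0\}$, the chord of $C$ through $0$ and $c$ gives $-c\in A$. Therefore $A=A'=-A$, and (2.1) says that $A$ is a group. Q.E.D.

Let $\mathcal G\subset\mathrm{Aut}\,\ell$ be generated by all the groups $T_C$. By the Lemma, a given element of $T_C$ and its inverse preserve $S\cap\ell$ once three suitable points are put in $B$. Consequently *any given element of $\mathcal G$ preserves $S\cap\ell$ after a finite enlargement of $B$.*

**2.3. Proof of Proposition 2.1.** *Case 1: $\gamma$ is separable.* Choose distinct conics $C,C'$ with reduced $Z,Z'$, and use the coordinate $a$ attached to $C$. Then $Z=\{0,\infty\}$ is disjoint from $Z'$, so $\mathcal G$ is transitive on $\ell(k)$.

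We claim that the stabilizer of $\infty$ in $\mathcal G$ moves $0$. Otherwise $j(g\infty)=g0$ defines a $\mathcal G$-equivariant self-map of $\ell(k)$ without fixed points. Equivariance under $T_C$ shows that on $k^*$ it agrees with the morphism $a\mapsto j(1)a$, understood as a constant if $j(1)\in\{0,\infty\}$. Each element of $T_{C'}$ commutes with this morphism at infinitely many points, hence identically. So $T_{C'}$ preserves its fixed locus, a non-empty subset of $Z$. This is impossible, since $T_{C'}$ is transitive on $\ell(k)\setminus Z'$.

Thus $\mathcal G$ contains some $a\mapsto\alpha a+\beta$ with $\beta\ne0$. Combining it with $T_C$ we get $a\mapsto a+1$. Enlarge $B$ so that $A=S\cap k$ contains $0$, is stable under $a\mapsto a\pm1$, and meets $k^*$ in a subgroup. The identity $a+b=b(a/b+1)$ shows that $A$ is a field. Now add to $B$ the point $\infty$ and generators of $k$.

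*Case 2: $\gamma$ is inseparable.* Then the characteristic is two, and each $T_C$ is the full unipotent group fixing a point of $\ell$. Two such groups with different fixed points generate the image of $SL_2(k)$. So, in the coordinate attached to one conic, $\mathcal G$ contains $a\mapsto a^{-1}$.

We may therefore assume that $A=S\cap k$ is an additive group which contains $1$ and the inverses of its non-zero elements. Hua's identity
$$a^2b=a+\bigl(a^{-1}+(b^{-1}+a)^{-1}\bigr)^{-1}\qquad(ab\ne0,1)$$
gives $a^2b\in A$ for all $a,b\in A$, the excluded cases being trivial. Let $R$ be the ring generated by the squares of elements of $A$. Then $RA\subset A$ and $R\subset A$. Moreover $R$ is a field, because $r^{-1}=r\,(r^{-1})^2$.

Once $B$ contains generators of $k$, the field $R$ is the field $k^2$ of all squares. As $[k:k^2]$ is finite, it remains to add a basis of $k$ over $k^2$ and the point $\infty$. Q.E.D.

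**2.4. Remark.** In contrast with Theorem 1.3, the hypothesis on $k$ in Theorem 1.5(a) is necessary. Secants never leave a field over which $V$ and $B$ are defined.

## §3. Three coplanar lines: a group of reflections

**3.1. Setup.** Here we prove Theorem 1.5(b). If some $e_i$ is defined over $k$, then $e_i$ and $f_i$ are skew $k$-lines, and §2 applies. Otherwise the $k$-lines are the $\ell_{ij}$ for which $\{e_i,e_j\}$ is an orbit. Since there are at least two, we may assume that the orbits are $\{e_1,e_2\}$, $\{e_3,e_4\}$, $\{e_5,e_6\}$.

A line not defined over $k$ has at most one $k$-point. By Proposition 2.1 we may thus assume that $S$ contains every $k$-point lying on a line of $V$.

**3.2. Lemma.** *Let $\ell\subset V$ be a $k$-line. For a suitable $B$, every smooth $k$-conic $C\subset V$ which is coplanar with $\ell$ and meets $S$ satisfies $C(k)\subset S$.*

**Proof.** If $S$ contains a point of $C\setminus\ell$, composing it with the points of $\ell(k)$ gives all of $C(k)$. So it suffices to find such a point when $C$ lies in a plane $T_zV$ with $z\in\ell(k)$.

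For a general triple $(z,a,b)\in\ell\times V\times V$, the plane through it cuts out a smooth cubic $D$ on which $z$ is not a flex. The expression
$$\bigl((z\circ a)\circ(z\circ b)\bigr)\circ(a\circ b)$$
then involves only secants through distinct points. By the group law, its value is the third point of $D$ on the tangent at $z$. This point lies in $T_zV$ and differs from $z=D\cap\ell$, so it belongs to $C\setminus\ell$.

Since $V(k)$ is dense, we can put in $B$ a pair $a,b$ which works for all but finitely many $z$. For each remaining smooth conic, add one of its $k$-points outside $\ell$. Q.E.D.

**3.3. Passage to a quadric.** The system $|2\lambda-e_1-e_2|$ maps $V$ onto a smooth quadric $Q$. It contracts $\ell_{12}$ to a point $o$, and $e_3,\dots,e_6$ to points $P_3,\dots,P_6$. It induces a bijection $V(k)\setminus\ell_{12}(k)\to Q(k)\setminus\{o\}$. The two rulings are conjugate over the field of definition $L$ of $e_1$, a quadratic extension of $k$. Hence $Q(k)=\mathbf P^1(L)$, and $SO(Q)(k)$ acts on this set through $PGL_2(L)$, with kernel $\pm1$.

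No two of the $P_i$ lie on a line of $Q$, and the four are not coplanar: otherwise $V$ would carry a non-zero effective divisor of degree zero. So $\langle P_i,P_j\rangle\ne0$ for $i\ne j$, where $\langle\ ,\ \rangle$ is the bilinear form of $Q$. The $k$-lines $m=P_3P_4$ and $m'=P_5P_6$ are skew and have no $k$-points on $Q$. Let $W$ be the group generated by the orthogonal reflections $r_a$ with centres $a\in m(k)\cup m'(k)$.

For $a\in m(k)$, the reflection $r_a$ preserves every plane through $m$. The sections of $Q$ by these planes correspond to the conics of the pencil $|H-\ell_{56}|$ on $V$. The same holds for $m'$ and $\ell_{34}$. Apply Lemma 3.2 to both pencils, and recall that the $k$-points of singular conics are already in $S$. It follows that the image of $S$ in $Q(k)$ is $W$-stable. Theorem 1.5(b) is therefore a consequence of the next statement.

**3.4. Proposition.** *The group $W$ has finitely many orbits on $Q(k)$.*

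We use the following theorem of Vaserstein [Va], whose proof was corrected by Liehl [L]. *Let $R$ be a ring of $\Sigma$-integers in a number field, with $R^*$ infinite, and let $I\subset R$ be a non-zero ideal. Then the upper and lower elementary matrices with off-diagonal entry in $I$ generate a subgroup of finite index in $SL_2(R)$.*

**Proof.** *Step 1: every $k$-point $x$ of a dense open set $\Omega\subset Q$ is fixed by a non-trivial unipotent element of $W$.*

Let $\Pi$ be the plane through $m'$ and $x$. Put $c=\Pi\cap m$ and $m''=r_c(m')\subset\Pi$. All reflections with centres in $m''(k)$ belong to $W$, being conjugates by $r_c$ of generators.

For general $x$, the point $c$ is not orthogonal to $m'$, so $m''\ne m'$. Also, for general $x$, the conic $\Pi\cap Q$ is smooth and its tangent at $x$ misses $m'\cap m''$. This tangent then meets $m'$ and $m''$ in distinct $k$-points $b,b'$. They lie in $x^\perp$ and span the same line in $x^\perp/x$. Hence $r_br_{b'}\ne1$ acts trivially on the successive quotients of $0\subset x\subset x^\perp\subset k^4$, and is unipotent.

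*Step 2: a semisimple element.* Consider the rational map
$$x\mapsto(a,b)=(m\cap x^\perp,\ m'\cap x^\perp)$$
from $Q$ to $m\times m'$, and the function
$$\theta=\frac{4\langle a,b\rangle^2}{\langle a,a\rangle\langle b,b\rangle}-2 .$$
This function is non-constant, since it has a pole along $a=P_3$. Where $\theta\ne2$, the form is non-degenerate on the span of $a,b$, and $Q\cap a^\perp\cap b^\perp$ consists of two points $x,x'$. So the map is dominant of degree two, and $x'$ is rational whenever $x$ is.

The element $g=r_ar_b$ fixes the vectors $x,x'$. On the span of $a,b$ it has eigenvalues $\rho^{\pm1}$, where $\rho+\rho^{-1}=\theta$. These are also its eigenvalues on the two rulings at $x$. So $\rho\in L$, its conjugate over $k$ is $\rho^{-1}$, and in a coordinate on $\mathbf P^1_L$ with $\{x,x'\}=\{0,\infty\}$ we have $g(z)=\rho z$.

Choose $x\in Q(k)$ so that $x,x'\in\Omega$, $\rho$ is not a root of unity, and $\mathbf Q(\theta)=k$. The first two conditions hold on a dense open set, as $L$ has finitely many roots of unity. For the third, identify $Q$ birationally with $\mathbf A^2_k$. For distinct embeddings $\sigma,\sigma'$ of $k$ into $\overline{\mathbf Q}$, the equation $\sigma(\theta(x))=\sigma'(\theta(x))$ is a non-trivial algebraic condition on the Weil restriction $R_{k/\mathbf Q}\mathbf A^2$, because $\theta$ is non-constant. The rational points of this affine space are dense, so all these equations can be avoided.

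Since $\rho\ne\pm1$, we have $\rho\notin k$. Therefore $\mathbf Q(\rho)=L$.

*Step 3.* Let $R$ be the integral closure of $\mathbf Z[\rho,\rho^{-1}]$ in $L$. It is a ring of $\Sigma$-integers, and $R^*$ is infinite. Being a finite module over $\mathbf Z[\rho,\rho^{-1}]$ with the same fraction field, it has a non-zero conductor.

By Steps 1 and 2, the $\beta\in L$ for which $z\mapsto z+\beta$ comes from $W$ form a non-zero $\mathbf Z[\rho,\rho^{-1}]$-module. This module therefore contains a non-zero ideal of $R$. The same is true in the coordinate $z^{-1}$. By Vaserstein's theorem, all transformations in some subgroup of finite index of $SL_2(R)$ come from $W$. Finally, the orbits of $SL_2(R)$ on $\mathbf P^1(L)$ correspond to the ideal classes of $R$, which are finite in number. Q.E.D.

## §4. Two additive invariants

Call a map $\chi$ from the rational points of a cubic surface to an Abelian group *additive* if $\chi(x_1)+\chi(x_2)+\chi(x_3)=0$ for all collinear triples. The zero set of such a map is closed in the sense of 1.1. The map is also constant on the classes of $U$.

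In this section $V$ is defined over an arbitrary field $\kappa$ and has a Galois-stable sextuple $e_1,\dots,e_6$. Intersection numbers are computed over $\bar\kappa$. A point of $V(\kappa(t))$ is a morphism $\mathbf P^1\to V$, and a point of $V(\kappa(t_1,t_2))$ is a rational map $\mathbf P^2\dashrightarrow V$.

**4.1. Proposition.** *Suppose that the Galois group acts on the sextuple through the group generated by $(123)(456)$. Then*
$$\chi_3(x)=\deg x^*\lambda \bmod 3$$
*is additive on $V(\kappa(t))$.*

**Proof.** By 1.10, every Galois orbit of lines has length three. In particular no line of $V$ is defined over $\kappa(t)$. A collinear triple is thus cut out by a line not contained in $V$. This line defines a ruled surface $Y\to\mathbf P^1$ with a morphism $f:Y\to\mathbf P^3$.

The divisor $f^*V$ is the sum of three sections, corresponding to the $x_i$, and of a Galois-invariant combination of fibres. Each of these fibres maps isomorphically onto a line of $V$. By the projection formula, the push-forward of $f^*V$ to $V$ has class $V\cdot f_*[Y]=nH$ for some integer $n$. Hence
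$$\sum_{i=1}^3x_{i*}[\mathbf P^1]+\sum_\ell n_\ell\,\ell=nH,$$
with $n_\ell$ constant on Galois orbits. Intersect this with $\lambda$. Each orbit of lines contributes a multiple of three, and $\lambda\cdot H=3$. Q.E.D.

**4.2. Proposition.** *Suppose that all Galois orbits on the sextuple have even length. For $x\in V(\kappa(t_1,t_2))$, let $\deg x$ be the degree of the corresponding rational map, or zero if the map is not dominant. Then*
$$\chi_2(x)=\deg x\bmod2$$
*is additive.*

The calculation is related to the use of the double point formula for degrees of secant parametrizations; cf. [H].

**Proof.** If the triple lies on a line of $V$, all three degrees vanish. Otherwise choose a smooth projective model $X$ of $\bar\kappa(t_1,t_2)$ on which the $x_i$, and the line cutting them out, become morphisms. We obtain a $\mathbf P^1$-bundle $\pi:Y\to X$, embedded in $X\times\mathbf P^3$, with a projection $f:Y\to\mathbf P^3$ and sections $X_1,X_2,X_3$. Put
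$$h=f^*\mathcal O(1),\qquad H_i=x_i^*H,\qquad d_i=\deg x_i,\qquad n=h^3 .$$
Thus $H_i^2=3d_i$.

*Step 1.* We have $f^*V=X_1+X_2+X_3+\pi^*D$ for a divisor $D$ on $X$. The fibres over $D$ map to the finitely many lines of $V$, so $h^2\cdot\pi^*D=0$. Intersecting with $h^2$ gives
$$n=d_1+d_2+d_3 .$$
We must show that $n$ is even.

Write $h=X_2+\pi^*M$, and let $N$ be the restriction of the class $X_2$ to $X_1\cong X$. Then
$$H_1=N+M,\qquad n=H_2^2+H_2M+M^2,\qquad NH_1=X_1X_2h=NH_2 .$$
The last equality reads $(H_1-M)(H_1-H_2)=0$. Consequently
$$N(H_1-N)=H_1^2-H_1H_2+H_2M-M^2\equiv n+d_1+d_2+H_1H_2\pmod2.\tag{4.1}$$

*Step 2.* Let $\delta$ be the degree of the pull-back of the diagonal class under $(x_1,x_2):X\to V\times V$. We claim that
$$\delta=N(H_1-N).\tag{4.2}$$
If $x_1\ne x_2$, the scheme-theoretic inverse image of the diagonal is the Cartier divisor $X_1\cap X_2$, of class $N$. Since $c_1(T_V)=H$, (4.2) is the excess intersection formula ([F], Proposition 6.1(a)).

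If $x_1=x_2$, the fibres of $\pi$ are tangent to $V$ along $X_1$. The normal bundle of $X_1$, which has class $N$, is then a subbundle of $x_1^*T_V$. So $\delta=c_2(x_1^*T_V)$ is again given by (4.2).

*Step 3.* For divisor classes on $V_{\bar\kappa}$ put $b(A,A')=x_1^*A\cdot x_2^*A'$. This pairing is Galois-invariant, because it depends only on the cycle $(x_1,x_2)_*[X]$, which is defined over $\kappa$. The Künneth decomposition of the diagonal gives
$$\delta=d_1+d_2+b(\lambda,\lambda)-\sum_jb(e_j,e_j).$$
Together with (4.1) and (4.2), this yields
$$n\equiv b(H,H)+b(\lambda,\lambda)+\sum_jb(e_j,e_j)\pmod 2 .$$
Put $e=\sum e_j$. Each of $\sum_j b(e_j,e_j)$, $b(e,\lambda)$, $b(\lambda,e)$, $b(e,e)$ is a sum over $j$ of integers constant on Galois orbits, and is therefore even. As $H=3\lambda-e$, we also get $b(H,H)\equiv b(\lambda,\lambda)$. Hence $n$ is even. Q.E.D.

**4.3. Values of the invariants.** Both invariants vanish on $V(\kappa)$. Suppose that the contraction of the sextuple is $p:V\to\mathbf P^2_\kappa$. Then $\chi_3=1$ on the lift of any linearly parametrized $\kappa$-line of $\mathbf P^2$, and $\chi_2=1$ on the point $p^{-1}(1:t_1:t_2)$.

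**4.4. Remark.** Corollary 5.4 of [KM] asserts that the $3$-component of $U$ is trivial whenever $V$ has a birational morphism to $\mathbf P^2$. By 4.1 and 4.3, this fails over $\kappa(t)$. The argument in [KM] rests on Lemma 5.5 there, according to which two plane embeddings of a cubic curve differ by a rational translation. But translation by $a$ moves a class of degree three by $3a$, so this requires the difference of the two classes to be divisible by three. Theorem 1.2 does not depend on that lemma.

## §5. Lifting of points and failure of finite generation

We shall find a valuation of $k$ at which a given finite set reduces to constant points, and then lift one of the points of 4.3 to $k$. Lifting is easy when $V$ itself has a birational $k$-morphism to $\mathbf P^2$. In general we need the following statement.

**5.1. Proposition.** *Let $O$ be a discrete valuation ring with uniformizer $\varpi$ and residue field $F$, and let $\mathcal V:\Phi=0$ be a smooth cubic surface over $O$. Let $\Gamma\subset\mathcal V_F$ be a twisted cubic with distinct points $\bar y_0,\dots,\bar y_3\in\Gamma(F)$ such that:*

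*(**A**) the elements $a_{ij}=d\Phi_{\bar y_i}(\bar y_j)$ satisfy $a_{01}a_{12}a_{20}\ne a_{10}a_{21}a_{02}$ and $a_{30}\ne0$;*

*(**B**) every point of $\mathcal V(O/\varpi^2)$ above one of the $\bar y_i$ lifts to $\mathcal V(O)$.*

*Then every $\bar x\in\mathcal V(F)$ outside $\Gamma$ and outside the lines of $\mathcal V_F$ lifts to $\mathcal V(O)$.*

Alexeev and Schreieder ([AS], §4) attach to four points with suitable tangent directions a net of quadrics $q_\nu$. They obtain a new point $h_1=h_2=h_3=0$ from a decomposition $\Phi=\sum h_\nu q_\nu$. They also note that the base locus of the net can be a twisted cubic. We study their construction near the case where this twisted cubic lies on the surface.

**Proof.** *Step 1: equations.* Let $\mathcal B$ be the $O$-scheme of pairs $(y,u)$ of the following kind. The quadruple $y=(y_0,\dots,y_3)$ consists of points of $\mathcal V$ spanning $\mathbf P^3$. Each $y_i$ lies in a fixed affine chart containing $\bar y_i$, and is thereby regarded as a vector. The matrix $u$ is alternating of size four, with invertible off-diagonal entries and $u_{01}=1$. The scheme $\mathcal B$ is smooth of relative dimension $13$.

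Let $X_0,\dots,X_3$ be the coordinates in the basis $y$. Then $\Phi$ contains no cubes, and the coefficient of $X_i^2X_j$ is $a_{ij}=d\Phi_{y_i}(y_j)$. Put
$$\alpha_i=\sum_{j\ne i}a_{ij}u_{ij},\qquad w_{ij}=u_{ij}^{-1},\qquad P=w_{01}w_{23}-w_{02}w_{13}+w_{03}w_{12}.$$

Let $\mathcal N(u)$ be the module of quadrics $\sum_{i<j}q_{ij}X_iX_j$ such that $\sum_{j\ne i}q_{ij}u_{ij}=0$ for all $i$, where $q_{ji}=q_{ij}$. These four conditions add up to zero. The module is free of rank three, and the coefficients on the edges of any triangle of indices can be prescribed arbitrarily. Its elements not involving $X_m$ are the multiples of
$$N_m=w_{ij}X_iX_j+w_{jl}X_jX_l+w_{li}X_lX_i,$$
where $(m,i,j,l)$ is an even permutation of $(0,1,2,3)$. The $N_m$ span $\mathcal N(u)$.

At a point of $\mathcal B$ with values in any $O$-algebra, we look for decompositions
$$\Phi=\sum_{m=0}^3X_mQ_m,\qquad Q_m\in\mathcal N(u).\tag{5.1}$$
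Comparison of the monomials $X_m^2X_j$ forces the coefficient of $X_mX_j$ in $Q_m$ to be $a_{mj}$. This is possible exactly when $\alpha_m=0$. In that case $Q_m=Q_m^0+\tau_mN_m$, where $Q_m^0$ is a fixed regular section of $\mathcal N$ over $\mathcal B$. To define it, choose a triangle $m,i,j$ and prescribe $q_{mi}=a_{mi}$, $q_{mj}=a_{mj}$, $q_{ij}=0$.

The four square-free monomials now give four linear equations for $\tau_0,\dots,\tau_3$. Their matrix is alternating, its off-diagonal entries are the units $w_{ij}$, and its Pfaffian is $\pm P$. Eliminating $\tau_0,\tau_1$ leaves
$$P\tau_2=\beta_2,\qquad P\tau_3=\beta_3,\tag{5.2}$$
with $\beta_2,\beta_3$ regular on $\mathcal B$. So, where all $\alpha_i$ vanish, decompositions (5.1) correspond bijectively to solutions of (5.2), compatibly with base change.

*Step 2: smoothness.* Over a local ring, a twisted cubic through the four coordinate vertices has the form $X_i=\prod_{j\ne i}l_j$. Here the $l_j$ are binary linear forms with invertible determinants $w_{ij}=\det(l_i,l_j)$, and we normalize $w_{01}=1$. By the Plücker relation, such curves correspond exactly to the matrices $u$ with $P=0$. The identity $w_{ij}l_r+w_{jr}l_i+w_{ri}l_j=0$ shows that $\mathcal N(u)$ vanishes on the curve.

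In particular $(\Gamma,\bar y)$ defines a point $\bar z=(\bar y,\bar u)\in\mathcal B(F)$ with $P=0$. The ideal of $\Gamma$ is generated by its three-dimensional space of quadrics, which is $\mathcal N(\bar u)$. So (5.1) is solvable at $\bar z$. Hence $\bar z$ lies on the zero scheme $\mathcal Z\subset\mathcal B_F$ of the seven functions
$$\alpha_0,\ \alpha_1,\ \alpha_2,\ \alpha_3,\ P,\ \beta_2,\ \beta_3.\tag{5.3}$$

At an $F[\varepsilon]/(\varepsilon^2)$-point of $\mathcal Z$, the equations (5.2) are trivially solvable, so the corresponding twisted cubic lies on $\mathcal V_F$. Thus every tangent vector to $\mathcal Z$ at $\bar z$ comes from the scheme of twisted cubics on $\mathcal V_F$ with four marked points. That scheme is smooth of dimension $2+4$, since $\Gamma$ has normal bundle $\mathcal O_{\mathbf P^1}(1)$ in the surface. Therefore $\dim T_{\bar z}\mathcal Z\le6=13-7$. It follows that the morphism $\mathcal B\to\mathbf A^7_O$ given by (5.3) is smooth at $\bar z$.

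*Step 3: the special fibre.* The ideal of $\Gamma$ is generated by the signed minors $\bar q=(\bar q_1,\bar q_2,\bar q_3)$ of a $2\times3$ matrix of linear forms, whose rows are syzygies of $\bar q$. Write $\bar\Phi=\sum\bar h_\nu\bar q_\nu$ with linear $\bar h_\nu$.

Since $\bar x\notin\Gamma$, we have $\bar q(\bar x)\ne0$. The values of the two rows at $\bar x$ then span the plane orthogonal to $\bar q(\bar x)$, and this plane contains $\bar h(\bar x)$. Subtracting a constant combination of the rows, we arrange that $\bar h(\bar x)=0$. The forms $\bar h_\nu$ are linearly independent, for otherwise their zero set would contain a line of $\mathcal V_F$ through $\bar x$. Regrouped in the form (5.1), this decomposition corresponds to some $\bar\tau_2,\bar\tau_3\in F$.

*Step 4: lifting.* By Step 2, there is a point of $\mathcal B(O/\varpi^2)$ above $\bar z$ at which
$$\alpha_i=0,\qquad P=\varpi,\qquad\beta_2=\varpi\bar\tau_2,\qquad\beta_3=\varpi\bar\tau_3 .$$
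Lift its component $y$ to $O$ by (**B**).

The $\alpha_i$ are four linear forms in the six entries of $u$. A relation $\sum c_i\alpha_i=0$ modulo $\varpi$ means that $c_ia_{ij}=c_ja_{ji}$ for all $i\ne j$. By (**A**) this forces first $c_0=c_1=c_2=0$ and then $c_3=0$. So $u$ lifts to an exact solution of $\alpha=0$ over $O$, which we rescale to have $u_{01}=1$.

At the resulting point of $\mathcal B(O)$, the function $P$ has valuation one. The quotients $\beta_i/P$ lie in $O$ and reduce to $\bar\tau_i$. We obtain a decomposition (5.1) over $O$ lifting that of Step 3. Write it as $\Phi=\sum h_\nu q_\nu$, with a basis $q_\nu$ of $\mathcal N(u)$ lifting $\bar q_\nu$. The $h_\nu$ reduce to the independent forms $\bar h_\nu$, and their common zero is the required point. Q.E.D.

The next two lemmas allow us to meet conditions (**A**) and (**B**).

**5.2. Lemma.** *On any twisted cubic of a smooth cubic surface, a general quadruple of points satisfies (**A**).*

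**Proof.** Let $y(s)$ parametrize the curve. The form $d\Phi_{y(s)}(y(t))$ has bidegree $(6,3)$ and vanishes doubly on the diagonal. So it equals $(s-t)^2g(s,t)$, with $g$ of bidegree $(4,1)$. No tangent plane contains the curve, so $g(s,\cdot)$ never vanishes identically. Hence $g=0$ is the graph of a map $\varphi:\mathbf P^1\to\mathbf P^1$ of degree four.

Take $s_0,s_2$ general and $s_1=\varphi(s_0)$. Then $a_{01}=0$. On the other hand $a_{10}a_{21}a_{02}\ne0$, because $\varphi\circ\varphi$ is not the identity. So the first inequality in (**A**) holds on a non-empty open set. So does the second, since $g\ne0$. Q.E.D.

**5.3. Lemma.** *If $k$ is infinite and $V(k)\ne\emptyset$, there is a generically étale rational map $\mathbf A^2\dashrightarrow V$ over $k$.*

**Proof.** By [Ko1], a smooth cubic surface with a $k$-point is $k$-unirational, so $V(k)$ is dense. We check that the classical parametrization by two tangent sections can be made separable.

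For $v\in V(k)$ outside the lines, the section $C_v=V\cap T_vV$ is geometrically integral and $k$-rational. At most one point $n$ lies on all its tangent lines. If there is such a point, it does not lie on all tangent planes of $V$. Indeed, the tangent planes along a line of $V$ have only that line in common, and $V$ has skew lines over $\bar k$.

Choose $v'\in V(k)$ outside the lines, with $T_{v'}V\ne T_vV$ and $n\notin T_{v'}V$. For general $(y,z)\in C_v\times C_{v'}$, the tangent lines to the two curves are then skew, and the line $yz$ meets $V$ transversally at three points. Moving $y$, resp. $z$, moves $y\circ z$ with non-zero velocity in the plane spanned by $yz$ and the corresponding tangent line. These two planes meet only along $yz$, so the two velocities are independent. Thus $(y,z)\mapsto y\circ z$ is generically étale. Q.E.D.

**5.4. Proof of Theorem 1.6.** Let $B\subset V(k)$ be finite. We construct an additive map on $V(k)$ which vanishes on $B$ but not identically. Then $B$ lies in a proper closed subset and misses some class of $U$, which proves both assertions. Put $r=1$ in case (a) and $r=2$ in case (b).

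*Step 1: a prime.* Choose a regular finitely generated ring $A$ with fraction field $k$, with the following properties. The surface $V$ extends to a smooth cubic surface $\mathcal V$ over $A$, and $B\subset\mathcal V(A)$. The map of Lemma 5.3 extends to an étale morphism $\psi:\mathcal U\to\mathcal V$, where $\mathcal U\subset\mathbf A^2_A$ is open with non-empty fibres.

The lines form a finite étale $A$-scheme. So the Galois group of the lines on the fibre at a prime $\mathfrak p$ is a decomposition subgroup of $G$.

If $G'$ is cyclic, there is a maximal ideal $\mathfrak p$ with decomposition group $G'$. This is Chebotarev's theorem for schemes of finite type over $\mathbf Z$, by which every element of $G$ is a Frobenius element [Se]. The residue field is finite, and $c:=\dim A_{\mathfrak p}=d(k)$.

Otherwise, write $k$ as a finite separable extension of a field of rational functions in $d(k)-1$ variables over $\mathbf Q$ or $\mathbf F_p(t)$. Hilbert's irreducibility theorem gives a prime $\mathfrak p$ with decomposition group $G$, with a global residue field, and with $c:=\dim A_{\mathfrak p}=d(k)-1$.

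In all cases the hypotheses give $c\ge r+1$. Also, there is a finite separable extension $\kappa$ of the residue field over which the Galois group of the lines is exactly $G'$.

*Step 2: four points.* A geometrically integral variety over $\kappa$ acquires a point over some finite separable extension linearly disjoint from the field of the lines. For finite $\kappa$ this follows from the Lang–Weil estimate, and for global $\kappa$ from Hilbert's theorem. Such extensions do not change $G'$, and we replace $\kappa$ by them twice.

First we obtain two $\kappa$-points of $\mathcal U$ whose images are distinct and lie on a smooth member $\Gamma$ of $|\lambda|$. Then $\Gamma$ is a twisted cubic over $\kappa$. The contraction of the sextuple has a rational point, so it is $\mathbf P^2_\kappa$.

The curve $\psi^{-1}(\Gamma)$ is smooth and has a $\kappa$-point. It therefore has a geometrically integral component $Y$, which dominates $\Gamma$. By Lemma 5.2, after the second extension there is a $\kappa$-point of $Y^4$ whose image $(\bar y_0,\dots,\bar y_3)$ consists of distinct points satisfying (**A**).

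*Step 3: a valuation.* Blow up the closed point of $\mathrm{Spec}\,A_{\mathfrak p}$. The exceptional divisor is $\mathbf P^{c-1}$ with $c\ge2$, so it has a closed point with residue field $\kappa$. Blow up this point too, and let $O$ be the local ring at the generic point of the new exceptional divisor. It is a discrete valuation ring with fraction field $k$ and residue field
$$F=\kappa(t_1,\dots,t_{c-1}).$$
The image of $A$ in $F$ lies in $\kappa$, so $B$ reduces into $\mathcal V(\kappa)$.

Reduce a point of $V(k)$ to $F$, then specialize $t_{c-1},\dots,t_{r+1}$ successively to zero, and finally apply $\chi_3$ in case (a) or $\chi_2$ in case (b). Call the result $\chi$. Each reduction preserves collinearity, since a line reduces either to a line on the surface or to a line cutting out the reduced cycle. By §4, the map $\chi$ is additive and vanishes on $B$.

*Step 4: a point with $\chi\neq 0$.* Condition (**B**) holds for the $\bar y_i$. Indeed, $\psi$ is étale, so a point modulo $\varpi^2$ above $\bar y_i$ lifts to $\mathcal U(O/\varpi^2)$. It then lifts to $\mathcal U(O)$, because $\mathcal U$ is open in the affine plane.

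By 4.3 there is a point $\bar x\in\mathcal V(\kappa(t_1,\dots,t_r))\subset\mathcal V(F)$ with invariant $1$ which lies neither on $\Gamma$ nor on a line. In case (b) it is the generic point. In case (a) it comes from any $\kappa$-line of $\mathbf P^2$ other than the image of $\Gamma$; recall that the surface has no $\kappa$-lines in this case. Proposition 5.1 lifts $\bar x$ to a point $x\in V(k)$, and $\chi(x)=1$. Q.E.D.

**5.5. Proof of Corollary 1.7.** The description of the $k$-lines in 3.1 is valid over any field. It gives the second column of the table and the equivalence of (iii) and (iv). The third column is Theorem 1.5. For the last column we exhibit a subgroup $G'$ as in Theorem 1.6.

*Orbits $3,3$ or $6$.* The orbits of a Sylow $3$-subgroup of $G$ have lengths divisible by three. So this subgroup lies in a conjugate of $\langle(123),(456)\rangle$ and projects onto both factors. It therefore contains a product of two $3$-cycles.

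*Orbits $4,2$.* A Sylow $2$-subgroup is transitive on both orbits. Exactly half of its elements exchange the two lines of the short orbit. On the long orbit it acts as a regular group of order four or as the dihedral group of order eight, so more than half of its elements have no fixed line there. Some element has both properties, and all its cycles have even length.

*Orbits $2,2,2$.* Here $G\subset(\mathbf Z/2)^3$ projects onto each factor. Either it contains $(12)(34)(56)$, which generates a cyclic $G'$, or it is the subgroup of even permutations. In the latter case we take $G'=G$.

For $d(k)\ge4$, the table gives (ii) $\Rightarrow$ (iv) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is clear. Q.E.D.
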